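\documentclass[abstract,headings=normal,DIV=13]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ELL}{\mathfrak{L}}
\newcommand{\M}{\mathfrak{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Commutativity of B\"acklund transformations\\
from one superposition formula.\\
Relativistic Toda-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Boll, Petrera and Suris that a
three-point 2-form with consistent corner equations generates two mutually commuting
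families of B\"acklund transformations. Up to a lattice shift, the second family consists
of inverses of maps of the first kind. All three commutation relations then follow from a
single superposition formula, solved for three different unknowns. In the periodic case
this gives equality of the multi-valued compositions, with no counting of branches. The
same proof works for open ends when the omitted boundary terms decay at infinity. We show
by an example that the open-end statement is false without some condition on these terms.
\end{abstract}

\section{Introduction}

This paper revisits the work \cite{BPS15} of Boll, Petrera and Suris on B\"acklund
transformations for discrete relativistic Toda-type systems,
\[
g(x_n^+-x_n)-g(x_n-x_n^-)=h(x_{n+1}-x_n)-h(x_n-x_{n-1})+f(x^-_{n+1}-x_n)-f(x_n-x^+_{n-1}),
\]
where $x^\pm$ are the configurations at the next and at the previous time. That work is
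part of the variational approach to discrete integrability which goes back to Lobb and
Nijhoff \cite{LN09}. The underlying pluri-Lagrangian theory was developed in \cite{Sur13}
for 1-forms and in \cite{BPS14} for 2-forms. The main result of \cite{BPS15}, Theorem~3.3
in the arXiv numbering, concerns an arbitrary three-point 2-form with consistent corner
equations. It attaches to such a form two families of symplectic maps, $F_i$ and $G_k$, and
states that any two of these maps commute.

The proof in \cite{BPS15} consists of three theorems, for the pairs $(F,F)$, $(G,G)$ and
$(F,G)$. Each has its own four 2D corner equations, its own four auxiliary formulae, and its
own placement of the fields on a cube. The linear relations between these equations are
then found case by case. The review \cite{Sur18} presents the same argument for the pair
$(F,F)$, and we know of no other proof in this generality.

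Here the three theorems are replaced by one observation. A single corner equation,
\eqref{eq:S} below, contains exactly one entry from each of three configurations. It can
therefore be solved for whichever of them is missing, and the same few lines of argument
apply each time.

Several ingredients are due to others. The octahedron and the notion of consistency come
from \cite{BPS14}. The description of commutativity through the action around a square is
from \cite{Sur13}. The idea that superposition formulae are 3D corner equations is from
\cite{BPS15}, and \eqref{eq:S} is the first of the formulae listed there. It is also noted
there that $G_k$ runs along negatively directed edges, but this is not used to shorten the
proof. Our telescoping sum is a classical counterpart of Baxter's argument for commuting
transfer matrices \cite{Bax82}.

The paper is arranged as follows.
\begin{itemize}
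\item Section~\ref{sect:setting} contains the definitions and the statement of the theorem.
\item Section~\ref{sect:proof} contains the complete proof for periodic boundary
conditions, under the hypothesis of \cite{BPS15}. No result of that paper is used.
\item In Section~\ref{sect:open}, the proof is carried over to open ends. Here we add a
decay condition which is not stated in \cite{BPS15}.
\item In Section~\ref{sect:examples}, we check this condition for the concrete systems. We
also show that the open-end statement, as printed in \cite{BPS15}, fails for one of them, so
that an additional condition cannot be avoided.
\end{itemize}

\section{From three-point 2-forms to B\"acklund transformations}\label{sect:setting}

The setting is that of \cite{BPS14,BPS15}. The directions of a lattice $\Z^m$ are labelled
by $\{0\}\cup I\cup K$, a disjoint union. For a real or complex field $x$ on the lattice,
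consider the 2-form
\[
\cL(\sigma_{ab})=L_a(x_a-x)-L_b(x_b-x)-\Lambda_{ab}(x_b-x_a),\qquad
\Lambda_{ab}(t)=-\Lambda_{ba}(-t),
\]
where $x_a$ is the shift of $x$ in the direction $a$. The derivatives $\psi_a=L_a'$ and
$\phi_{ab}=\Lambda_{ab}'$ are called \emph{legs}. They satisfy
$\phi_{ab}(t)=\phi_{ba}(-t)$.

A \emph{row} is the sequence of values of the field along a line of direction $0$. Fix
distinct $a,b\in I\cup K$. Let $x=(x_n)$ be a row, and let $u$, $v$, $z$ be its shifts in
the direction $a$, in the direction $b$, and in both. These four rows span a chain of cubes.
On the $n$th cube, $d\cL=\Delta_0\cL(\sigma_{ab})+\Delta_a\cL(\sigma_{b0})+
\Delta_b\cL(\sigma_{0a})$ equals
\begin{equation}\label{eq:Sn}
\begin{split}
S_n={}&L_a(u_{n+1}-x_{n+1})-\Lambda_{a0}(x_{n+1}-u_n)
      -L_b(v_{n+1}-x_{n+1})+\Lambda_{b0}(x_{n+1}-v_n)\\
&+L_b(z_n-u_n)-L_0(u_{n+1}-u_n)-\Lambda_{b0}(u_{n+1}-z_n)\\
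&-L_a(z_n-v_n)+L_0(v_{n+1}-v_n)+\Lambda_{a0}(v_{n+1}-z_n)\\
&+\Lambda_{ab}(v_n-u_n)-\Lambda_{ab}(v_{n+1}-u_{n+1}).
\end{split}
\end{equation}
The twelve terms sit on the edges of an octahedron, see Figure~\ref{fig}. Its pairs of
opposite vertices are $(u_n,v_{n+1})$, $(v_n,u_{n+1})$ and $(x_{n+1},z_n)$. The \emph{corner
equation} at a vertex says that $S_n$ is stationary with respect to the field at that
vertex. It involves the four neighbours of the vertex, each through one leg, and does not
involve the opposite vertex.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
  \node (X) at (-6.4,-1.1) {$X$};
  \node (U) at (-4.2,-1.1) {$U$};
  \node (V) at (-6.4,1.1) {$V$};
  \node (Z) at (-4.2,1.1) {$Z$};
  \draw[->] (X) -- node[below] {$F_a$} (U);
  \draw[->] (V) -- node[above] {$F_a$} (Z);
  \draw[->] (X) -- node[left] {$F_b$} (V);
  \draw[->] (U) -- node[right] {$F_b$} (Z);
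  \coordinate[label=left:$u_n$] (u0) at (180:1.4);
  \coordinate[label=below:$x_{n+1}$] (x1) at (240:1.4);
  \coordinate[label=below:$u_{n+1}$] (u1) at (300:1.4);
  \coordinate[label=right:$v_{n+1}$] (v1) at (0:1.4);
  \coordinate[label=above:$z_n$] (z0) at (60:1.4);
  \coordinate[label=above:$v_n$] (v0) at (120:1.4);
  \draw (x1)--(u1)--(v1)--(z0)--(v0) (u1)--(z0) (x1)--(v1)--(v0)--(x1);
  \draw[ultra thick] (x1)--(u0)--(v0) (u1)--(u0)--(z0);
  \foreach \p in {u0,x1,u1,v1,z0,v0} \fill (\p) circle (2pt);
\end{tikzpicture}
\caption{A square of maps and its $n$th octahedron. The bold edges carry the four legs of
the superposition formula \eqref{eq:S}.}
\label{fig}
\end{figure}

The standing hypothesis of \cite{BPS15} is that the corner equations are
\emph{consistent}: two of them determine two of the six fields, and the other four then
hold automatically. We use it in the same form as that paper does.
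\begin{itemize}
\item[(C1)] The legs are invertible: they are local diffeomorphisms, and a corner equation
can be solved for the field at any neighbour of its vertex.
\item[(C2)] The corner equations at two adjacent vertices imply all six.
\end{itemize}
In concrete systems the legs have singularities and omit exceptional values. As in
\cite{BPS15}, the statements then refer to data for which the solutions in (C1) exist and
are regular.

\begin{defi}
For $a\in I\cup K$ and $k\in K$, set
\begin{align}
\ELL_a(x,y)&=\sum_{n=1}^N\big(L_a(y_n-x_n)-L_0(x_{n+1}-x_n)-\Lambda_{a0}(x_{n+1}-y_n)\big),
\label{eq:L}\\
\M_k(x,y)&=\sum_{n=1}^N\big(\Lambda_{k0}(y_n-x_n)+L_0(y_n-y_{n-1})-L_k(x_n-y_{n-1})\big).
\label{eq:M}
\end{align}
The correspondence $F_a:(x,p)\mapsto(y,q)$ is given by $p=-\partial\ELL_a/\partial x$,
$q=\partial\ELL_a/\partial y$. The correspondence $G_k$ is given by the same formulae with
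$\M_k$ in place of $\ELL_a$.
\end{defi}

The two families of \cite{BPS15} are $F_i$ with $i\in I$ and $G_k$ with $k\in K$; the $F_k$
with $k\in K$ are auxiliary. \emph{Periodic} boundary conditions mean that $n$ is read
modulo $N$. \emph{Open-end} boundary conditions mean that the terms of $\ELL_i$ containing
$x_{N+1}$ and the terms of $\M_k$ containing $y_0$ are omitted.

Since the maps may be multi-valued, we compose and invert them as relations. Thus $AB=BA$
means that, at every initial point, each branch of either composition is a branch of the
other.

\begin{theo}\label{th:main}
Let the corner equations be consistent, and let $i,j\in I$ and $k,\ell\in K$ be distinct.
With periodic boundary conditions, any two of $F_i$, $F_j$, $G_k$, $G_\ell$ commute. The
same holds with open-end boundary conditions, provided that
\begin{equation}\label{eq:D}
\psi_0(t),\ \phi_{i0}(t),\ \psi_k(t),\ \phi_{ik}(t)\longrightarrow 0\quad\text{as }
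\operatorname{Re}t\to-\infty,\qquad\text{for all } i\in I,\ k\in K.
\end{equation}
\end{theo}

\section{Proof of commutativity in the periodic case}\label{sect:proof}

\subsection{Elimination of the maps \texorpdfstring{$G_k$}{G\_k}}

Let $T$ be the shift $(Tx)_n=x_{n+1}$, acting on coordinates and momenta alike. It commutes
with every $F_a$. Comparing \eqref{eq:L} with \eqref{eq:M}, we see that
\begin{equation}\label{eq:inverse}
\M_k(x,y)=-\ELL_k(T^{-1}y,x),\qquad\text{and hence}\qquad G_k=TF_k^{-1}.
\end{equation}
Therefore $G_kG_\ell=T^2(F_\ell F_k)^{-1}$, $F_iG_k=TF_iF_k^{-1}$ and $G_kF_i=TF_k^{-1}F_i$.
So it is enough to prove, for distinct $a,b\in I\cup K$, that
\begin{equation}\label{eq:goal}
F_bF_a=F_aF_b\qquad\text{and}\qquad F_bF_a^{-1}=F_a^{-1}F_b.
\end{equation}

\subsection{Completion of a square}

Place rows $x,u,v,z$ at the corners $X,U,V,Z$ of the square in Figure~\ref{fig}, and set
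\[
W=\ELL_a(x,u)-\ELL_b(x,v)+\ELL_b(u,z)-\ELL_a(v,z).
\]
Each corner receives two momenta, one from each of its arrows. Up to sign, their difference
is the derivative of $W$ with respect to the row at that corner. Thus the four arrows form a
square in phase space exactly when $W$ is stationary in all four rows.

Summed over $n$, the four lines of \eqref{eq:Sn} give $\ELL_a(x,u)-\ELL_b(x,v)$,
$\ELL_b(u,z)$, $-\ELL_a(v,z)$ and $0$, respectively. Hence
\begin{equation}\label{eq:sum}
W=\sum_{n=1}^N S_n.
\end{equation}
Our \emph{superposition formula} is the corner equation $\partial S_n/\partial u_n=0$, that
is,
\begin{equation}\label{eq:S}\tag{$S$}
\psi_b(z_n-u_n)+\phi_{ab}(v_n-u_n)=\psi_0(u_{n+1}-u_n)+\phi_{a0}(x_{n+1}-u_n).
\end{equation}

\begin{prop}\label{prop:key}
If \eqref{eq:S} holds for all $n$ and $W$ is stationary in one of the rows $u$, $x$, $z$,
then $W$ is stationary in all four rows.
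\end{prop}
\begin{proof}
By \eqref{eq:sum},
\[
\frac{\partial W}{\partial u_{n+1}}=\frac{\partial S_n}{\partial u_{n+1}}+
\frac{\partial S_{n+1}}{\partial u_{n+1}},\qquad
\frac{\partial W}{\partial x_{n+1}}=\frac{\partial S_n}{\partial x_{n+1}},\qquad
\frac{\partial W}{\partial z_n}=\frac{\partial S_n}{\partial z_n},
\]
and $\partial S_{n+1}/\partial u_{n+1}=0$ by \eqref{eq:S}. So each $S_n$ is stationary at
$u_n$ and at one of its neighbours $u_{n+1}$, $x_{n+1}$, $z_n$. By (C2), each $S_n$ is
stationary at all six vertices. Now sum over $n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Suppose that we are given two arrows of the square which meet at $U$, at $X$, or at $Z$.
Then three rows are known, and $W$ is stationary in the row at the meeting point, whatever
the fourth row may be. The fourth row is $v$, $z$, or $x$, respectively, and exactly one of
its entries occurs in \eqref{eq:S}. Define it by \eqref{eq:S}. By
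Proposition~\ref{prop:key}, this completes the square. Reading off the two new arrows, we
obtain:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{given arrows}&\text{unknown in \eqref{eq:S}}&\text{conclusion}\\ \hline
X\to U\to Z & v_n & F_bF_a\subset F_aF_b\\
U\leftarrow X\to V & z_n & F_bF_a^{-1}\subset F_a^{-1}F_b\\
U\to Z\leftarrow V & x_{n+1} & F_a^{-1}F_b\subset F_bF_a^{-1}
\end{array}
\end{equation}
The remaining inclusion is the first one with $a$ and $b$ exchanged.
\end{proof}

This proves Theorem~\ref{th:main} in the periodic case.

\begin{rem}
We have shown that any two adjacent arrows extend to a square in which all the $S_n$ are
stationary. This includes the consistency of the 2D corner equations for all three pairs of
maps. If the legs are injective, each row of such a square is determined by the other three,
so the branches of the two compositions are matched bijectively. If $\cL$ is closed on
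solutions of its corner equations, then \eqref{eq:sum} gives $W=0$ on these squares. By
\eqref{eq:inverse}, this is the closure relation for all three pairs.
\end{rem}

\section{Proof of commutativity in the open-end case}\label{sect:open}

We repeat the above proof with some terms deleted. To keep track of them, we use the
customary view of open ends as $x_0=+\infty$, $x_{N+1}=-\infty$, cf.~\cite{Sur18}.

Let all rows satisfy $x_{n+N}=x_n+c$, with a real parameter $c$. Each row is then determined
by $N$ consecutive entries, which we call its \emph{window}. In $\ELL_a(x,y)$, let the window
of $y$ have the same indices as that of $x$ if $a\in I$, and indices lower by one if
$a\in K$. Express all terms through the window entries, and call a term \emph{cut} if its
argument depends on $c$. If $y$ has the window $1,\dots,N$, the cut terms are
\[
\begin{array}{lll}
L_0(x_1-x_N+c), & \Lambda_{i0}(x_1-y_N+c) & \text{in }\ELL_i(x,y),\ i\in I,\\[2pt]
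L_0(x_2-x_{N+1}+c), & L_k(y_1-x_{N+1}+c) & \text{in }\ELL_k(x,y),\ k\in K.
\end{array}
\]
Under \eqref{eq:inverse}, these are exactly the terms omitted from $\ELL_i$ and $\M_k$ for
open ends. The only other term of \eqref{eq:Sn} that can be cut is $\Lambda_{ab}$, when $a$
and $b$ belong to different families. For $a\in K$, $b\in I$, and $u$ with the window
$1,\dots,N$, its leg is
\[
\phi_{ab}(v_1-u_1)=\phi_{ba}(u_1-v_{N+1}+c).
\]
So \eqref{eq:D} says that the legs of all cut terms tend to zero as $c\to-\infty$.

Let a superscript $\circ$ denote deletion of the cut terms. Identities \eqref{eq:inverse} and
\eqref{eq:sum} hold term by term, and $T$ only renumbers a window. In window coordinates we
therefore have
\[
G_k^\circ=(F_k^\circ)^{-1},\qquad W^\circ=\sum_{n=1}^N S_n^\circ .
\]
Thus we need the first line of \eqref{eq:table} for $a,b$ in the same family, and its other
two lines for $a\in K$, $b\in I$.

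In each of these three cases, let $P$ be the neighbour of $u_n$ used in the proof of
Proposition~\ref{prop:key}, namely $u_{n+1}$, $x_{n+1}$, or $z_n$. The opposite vertex $P^*$
is $v_n$, $z_n$, or $x_{n+1}$, which is the unknown in \eqref{eq:S}. \emph{The edges $u_nP^*$
and $Pv_{n+1}$ are not cut.} Indeed, they carry $\Lambda_{ab}$ with $a,b$ in the same family
in the first case, $L_b$ with $b\in I$ in the second, and $\Lambda_{a0}$ with $a\in K$ in the
third. In particular, $\partial S_n^\circ/\partial u_n=0$ can still be solved for the missing
row. It remains only to supply the substitute for (C2).

\begin{prop}\label{prop:cut}
Assume \eqref{eq:D}. In each of the three cases, if $S_n^\circ$ is stationary at $u_n$ and at
$P$, then it is stationary at all six vertices.
\end{prop}
\begin{proof}
Fix the window entries and let $c\to-\infty$. The corner equations of $S_n$ at $u_n$ and at
$P$ hold up to errors which tend to zero. Of the two fields $P^*$ and $v_{n+1}$, the first
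equation contains only $P^*$ and the second only $v_{n+1}$, each through one uncut leg. Since
legs are local diffeomorphisms, both errors can be removed by changes of $P^*$ and $v_{n+1}$,
within this one octahedron, which tend to zero. By (C2), all six corner equations of $S_n$
hold at the changed point. In the limit they become the corner equations of $S_n^\circ$.
\end{proof}

With this proposition in place of (C2), the proofs of Proposition~\ref{prop:key} and of the
required lines of \eqref{eq:table} apply word for word to $W^\circ$. The proof of
Theorem~\ref{th:main} is complete.

\begin{rem}
Condition \eqref{eq:D} was used only in Proposition~\ref{prop:cut}. Hence the open-end maps
commute whenever the conclusion of that proposition holds, that is, whenever consistency
survives the omission of the boundary terms. A property of this kind is needed to read the
proof in \cite{BPS15} with open ends.
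\end{rem}

\section{B\"acklund transformations for the concrete systems}\label{sect:examples}

The systems of \cite[Sections~4--8]{BPS15} have consistent corner equations, so the periodic
part of Theorem~\ref{th:main} applies to all of them. Condition \eqref{eq:D} can be read off
from the legs listed there.
\begin{itemize}
\item In the three exponential systems, the four legs in \eqref{eq:D} are $O(e^t)$.
\item The symmetric systems have $\psi_a(t)=\phi(t;\alpha_a)$ and
$\phi_{ab}(t)=\phi(t;\alpha_a-\alpha_b)$. For $\phi(t;\alpha)=\alpha/t$ and for
$\phi(t;\alpha)=\frac12\log\frac{t+\alpha}{t-\alpha}$, all legs are $O(1/t)$.
\item The hyperbolic leg $\phi(t;\alpha)=\frac12\log\frac{\sinh(t+\alpha)}{\sinh(t-\alpha)}$
tends to $-\alpha$. The replacement $\psi_a\to\psi_a+\epsilon_a$,
$\phi_{ab}\to\phi_{ab}-\epsilon_a-\epsilon_b$ does not change the corner equations, and it
yields \eqref{eq:D} for $\epsilon_0=\alpha_0$, $\epsilon_k=\alpha_k$,
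$\epsilon_i=-\alpha_i$. The theorem applies to the open-end maps of these normalized legs.
\end{itemize}
The remaining system is the asymmetric rational one, with
\[
\psi_0(t)=\log(1+\alpha t),\qquad \psi_i(t)=\log\frac t\lambda,\qquad
\phi_{i0}(t)=\log\frac{1+\lambda t}{1+\alpha t},
\]
and with $\mu$ in place of $\lambda$ for the direction $j$. It is consistent by
\cite[Proposition~8.1]{BPS15}, but it violates \eqref{eq:D}.

\begin{prop}
For this system with open ends and $N=2$, the maps $F_i$ and $F_j$ do not commute for small
positive $\lambda\neq\mu$.
\end{prop}
\begin{proof}
Put $r=\dfrac{1+\lambda(x_2-y_1)}{1+\alpha(x_2-y_1)}$. The equations of
$F_i:(x,p)\mapsto(y,q)$ include
\[
e^{p_1}=\frac{y_1-x_1}{\lambda\,(1+\alpha(x_2-x_1))},\qquad
e^{p_2}=\frac{y_2-x_2}{\lambda}\,(1+\alpha(x_2-x_1))\,r,\qquad
e^{q_1}=\frac{y_1-x_1}{\lambda}\,r.
\]
For $x=p=0$ they give $y_1=\lambda$, $e^{q_1}=r=(1-\lambda^2)/(1-\alpha\lambda)$ and
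$y_2=\lambda/r$. The first coordinate of $F_jF_i(0,0)$ is therefore
\[
y_1+\mu e^{q_1}\big(1+\alpha(y_2-y_1)\big)=\lambda+\mu+\alpha\lambda\mu-\lambda^2\mu .
\]
For $F_iF_j(0,0)$ one exchanges $\lambda$ and $\mu$. The two values differ by
$\lambda\mu(\mu-\lambda)\neq0$.
\end{proof}

\section{Conclusions}

Commutativity of both families of B\"acklund transformations rests on two identities,
$G_k=TF_k^{-1}$ and $W=\sum_nS_n$, and on one corner equation. The three pairs of maps differ
only in the field for which this equation is solved. For periodic chains, consistency of the
corner equations is sufficient. For open chains it is not, and decay of the legs at the cut
restores the theorem. It would be interesting to find all boundary terms for which the cut
octahedra remain consistent.

\end{document}
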